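\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\textbf{Absence of embedded eigenvalues for Hartree ground states
via the method of multipliers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the linearisation of the gravitational Hartree equation at its
ground state has no eigenvalue in the interior of its essential spectrum.
The result holds in all energy-subcritical and critical dimensions
$3\le d\le 6$, without symmetry assumptions on the eigenfunctions and without
computer assistance. For the three-dimensional Choquard--Pekar soliton we
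exclude eigenvalues at the thresholds as well. The proof applies the method of
multipliers, component by component, to a non-self-adjoint and non-local matrix
Schr\"odinger operator, with the inverse of the ground state as a weight.
\end{abstract}

\section{Introduction}

\subsection{Objectives and state of the art}
A large system of bosons with Newtonian attraction is described, in the
mean-field limit, by the Hartree (or Schr\"odinger--Newton) equation
\begin{equation}\label{Hartree}
 i\partial_t\psi=-\Delta\psi-\big((-\Delta)^{-1}|\psi|^2\big)\psi
 \qquad\text{in}\qquad\R^3 .
\end{equation}
Its basic solution is the soliton $e^{i\omega t}Q$, where the \emph{ground
state} $Q$ is the positive radial solution of
\begin{equation}\label{Q}
 -\Delta Q+\omega Q-\Phi Q=0,\qquad \Phi:=(-\Delta)^{-1}Q^2 .
\end{equation}
The same function appears in Pekar's theory of the polaron and in Choquard's
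model of a plasma. It exists and is unique by a theorem of Lieb~\cite{Lieb},
and it is orbitally stable~\cite{CL}.

Small perturbations of the soliton are governed by the matrix operator
\begin{equation}\label{H}
 \bm H:=\begin{pmatrix}L_--K&-K\\ K&-L_-+K\end{pmatrix},
 \qquad L_-:=-\Delta+\omega-\Phi,\qquad K:=Q(-\Delta)^{-1}Q,
\end{equation}
whose essential spectrum is $(-\infty,-\omega]\cup[\omega,\infty)$. An
eigenvalue in this set would be a localised oscillation which fails to radiate
although its frequency allows it to. Excluding such \emph{embedded eigenvalues}
is a standard prerequisite for dispersive estimates and for asymptotic
stability. For scalar Schr\"odinger operators, decay of the potential
suffices~\cite{Kato}. For matrix operators it does not, even if the potential
has compact support, so the equation satisfied by $Q$ must be used.

For \emph{local} nonlinearities, the absence of embedded eigenvalues at ground
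states was conjectured by Erdo\u{g}an and Schlag~\cite{ES}. In dimension one it
was established for pure powers in~\cite{Perelman,KS}, and for general
nonlinearities by Collot, Germain and Pacherie~\cite{CGP}. Some
three-dimensional cases were treated in~\cite{MS,AS} through a virial identity
whose positivity is checked numerically. Very recently, Kim~\cite{Kim} excluded
non-threshold embedded eigenvalues for all energy-subcritical and critical
powers, in every dimension.

These results do not cover the \emph{non-local} operator~\eqref{H}. Its kernel
is understood~\cite{Lenzmann,KLR}, and the linearisation enters the study of
soliton dynamics~\cite{FTY} and of blow-up in dimension four~\cite{KLR}. To the
best of our knowledge, however, the question of its embedded eigenvalues has
remained open in every dimension. The objective of this paper is to answer it.

\subsection{The strategy}
Our starting point is the work of Cossetti, Fanelli and
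Krej\v{c}i\v{r}\'ik~\cite{CFK}, who extended the method of multipliers
of~\cite{FKV} to non-self-adjoint matrix Schr\"odinger operators. They regard
each component of the eigenvalue equation as a scalar equation with a source,
test it with multipliers built on the generator of dilations, and absorb the
coupling by Hardy-type inequalities. This requires the coupling to be small.

In~\eqref{H} there is no parameter to make small. We gain the missing
positivity from the factorisation
\begin{equation}\label{factor}
 L_-=-Q^{-1}\operatorname{div}Q^2\,\nabla Q^{-1} .
\end{equation}
If $(F,G)$ is an eigenfunction with a positive embedded eigenvalue, we test the
equation for the radiating component $F$ with
\begin{equation}\label{multiplier}
 Q^{-1}\Big(x\cdot\nabla+\frac{d-2}{2}\Big)\frac FQ .
\end{equation}
This is admissible because the eigenvalue is embedded, which forces $F$ to
decay faster than $Q$. The equation for $G$ and the Poisson equation for the
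potential generated by $Q(F+G)$ are tested with multipliers of order zero. A
few explicit bounds on $Q$ then show that the coupling is absorbed for all
angular momenta $\ell\ge2$.

For $\ell=0,1$ the symmetries of~\eqref{Hartree} force the monopole and dipole
moments of $Q(F+G)$ to vanish, and the signs of the components can be
propagated inwards from infinity. This part adapts the argument of~\cite{CGP}.
It is not available for $\ell\ge2$, where the Newtonian potential may have a
multipole tail. That tail is the main difference from the local problem.

Virial identities with growing weights are classical in the scalar
theory~\cite{FHHH}, and the identities of order zero are those of
Agmon~\cite{Agmon}. Division by $Q$ also underlies the fluid variables used
in~\cite{Kim}.

\subsection{The result in three dimensions}
By scaling we may take $\omega=1$.

\begin{theorem}[Choquard--Pekar soliton]\label{thm:3d}
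Let $d=3$. Then $\bm H$ has no eigenvalue in $(-\infty,-1]\cup[1,\infty)$.
Moreover, $\sigma_{\rm p}(\bm H)\subset(-1,1)$.
\end{theorem}

The first assertion is the new one. The second follows from it by the standard
argument showing that the eigenvalues of a stable ground state are real.

\subsection{Organisation of the paper}
Section~\ref{sec:def} introduces the operators in dimensions $3\le d\le6$, and
Section~\ref{sec:main} states the general theorem. The bounds on $Q$ are proved
in Section~\ref{sec:Q}. In Section~\ref{sec:mult} we establish the decay of
eigenfunctions and the multiplier identities. The proofs are completed in
Section~\ref{sec:proof}.

\subsection{Notations}
\begin{itemize}
\item Radial functions are identified with functions of $r=|x|$, and a prime
denotes $d/dr$.
\item From now on $t:=\log r$, and a dot denotes $d/dt=r\,d/dr$. Integrals in
$dt$ are over $\R$.
\item $\norm\cdot$ and $(\cdot,\cdot)$ are the norm and the inner product of
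$L^2(\R^d)$, while $\norm\cdot_t$ is the norm of $L^2(\R,dt)$.
\item For an angular momentum $\ell\in\{0,1,2,\dots\}$ we put
\[
 \delta:=\frac{d-2}2,\qquad \nu:=\ell+\delta,\qquad
 \mu:=\ell(\ell+d-2)=\nu^2-\delta^2 .
\]
\item Constants $C$ may depend on the eigenfunction under consideration, but
not on $r$.
\end{itemize}

\section{Definition of the operators in any dimension}\label{sec:def}

\subsection{The ground state}
For $d\in\{3,4,5\}$ we set $\omega:=1$. Then~\eqref{Q} has a unique positive
radial solution $Q\in H^1(\R^d)$. It is smooth and decays exponentially
together with its derivatives; see~\cite{Lieb,CSV,MVS}. Being the decaying
solution of a radial equation whose potential tends to $1$, it satisfies
\begin{equation}\label{hlimit}
 -Q'(r)/Q(r)\to1\qquad\text{as}\quad r\to\infty .
\end{equation}
Dimension $d=6$ is energy-critical. There we set
\begin{equation}\label{Q6}
 \omega:=0,\qquad Q=\Phi:=\frac{24}{(1+r^2)^2},
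\end{equation}
which solves~\eqref{Q} and belongs to $H^2(\R^6)$. In all cases $\Phi$ is
positive, strictly decreasing, and tends to zero at infinity.

For $d=3$ we also use the variational characterisation from~\cite{Lieb}. With
$D(v):=(v^2,(-\Delta)^{-1}v^2)$, the function $Q$ minimises
$\norm{\nabla v}^2-\frac12D(v)$ among real $v\in H^1(\R^3)$ with
$\norm v=\norm Q$. Optimising over dilations gives
\begin{equation}\label{GN}
 \frac{D(v)}{\norm v^3\norm{\nabla v}}\le
 \frac{D(Q)}{\norm Q^3\norm{\nabla Q}}
 \qquad\text{for all real } v\in H^1(\R^3)\setminus\{0\}.
\end{equation}

\subsection{The linearised operator}
Since $rQ$ is bounded, Hardy's inequality shows that $K$ is bounded on
$L^2(\R^d)$. Hence~\eqref{H} defines a closed operator in $L^2(\R^d;\C^2)$ with
domain $H^2(\R^d;\C^2)$. The equation $\bm H(F,G)=\lambda(F,G)$ reads
\begin{equation}\label{system}
 (L_--\lambda)F=Q\varphi,\qquad (L_-+\lambda)G=Q\varphi,\qquad
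 \varphi=(-\Delta)^{-1}\big(Q(F+G)\big).
\end{equation}
In terms of $u:=F+G$, $w:=G-F$ and $L_+:=L_--2K$, it becomes
\begin{equation}\label{uw}
 L_+u=L_-u-2Q\varphi=-\lambda w,\qquad L_-w=-\lambda u .
\end{equation}
From~\eqref{Q} one obtains
\begin{equation}\label{kernel}
 L_-Q=0,\qquad L_+\partial_jQ=0,\qquad L_-(x_jQ)=-2\partial_jQ .
\end{equation}
By~\eqref{factor}, $L_-\ge0$. If $d=3$, the second variation at the minimiser
gives $L_+\ge0$ on $\{Q\}^\perp$.

\section{Statement of the main result in any dimension}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $3\le d\le6$, and let $Q$ and $\omega$ be as in Section~\ref{sec:def}. Then
$\bm H$ has no real eigenvalue $\lambda$ with $|\lambda|>\omega$. If $d=3$,
then $\pm\omega$ are not eigenvalues either.
\end{theorem}

\begin{remark}[Thresholds]
In dimension three the Coulomb tail of $\Phi$ keeps the equation for $F$
oscillatory at $\lambda=\omega$, which is why the thresholds can be included.
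For $d=4,5$ we make no claim about them. For $d=6$ the point $0$ is an
eigenvalue by~\eqref{kernel}, and the theorem says that it is the only real one.
\end{remark}

Exchanging $F$ and $G$ in~\eqref{system} changes the sign of $\lambda$. It is
therefore enough to consider
\begin{equation}\label{range}
 \lambda>\omega,\qquad\text{or}\qquad d=3\ \text{ and }\ \lambda=\omega=1 .
\end{equation}

\section{The ground state revisited}\label{sec:Q}
The positivity produced by the multiplier~\eqref{multiplier} is measured by
$\theta$ and $\theta'$, where
\[
 h:=-Q'/Q,\qquad \theta:=rh .
\]
Note that $h$ is bounded. In this section we compare these quantities with the
size of the coupling.

\subsection{A lower bound on $\theta'$}

\begin{lemma}\label{lem:theta}
For $3\le d\le6$ one has $\theta>0$ and $\theta'>0$ on $(0,\infty)$. If
$d\ge4$, then
\begin{equation}\label{kappa}
 rQ\le\kappa\,\theta',\qquad\text{where}\qquad
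 \kappa:=\begin{cases}1+\sqrt2&\text{if } d=4,\\ 3&\text{if } d=5,6.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $d=6$, \eqref{Q6} gives $\theta=4r^2/(1+r^2)$ and $3\theta'=rQ$. Let
$d\le5$, and put
\begin{gather*}
 U:=\Phi-1,\qquad k:=h/r,\qquad p:=\theta'/r,\\
 n:=-\frac{\Phi'}r=\int_0^1Q(rs)^2s^{d-1}\,ds,\qquad
 N:=r\Phi'+(d-2)\Phi=\int_r^\infty sQ(s)^2\,ds .
\end{gather*}
These are smooth even functions of $r$. Equation~\eqref{Q} is equivalent to
$h'=h^2-(d-1)k+U$, that is, to
\begin{equation}\label{Riccati}
 U=p+(d-2)k-h^2=rk'+dk-r^2k^2 .
\end{equation}
We shall twice use the following observation. If a function vanishes at $0$ and
at $\infty$, and its derivative is the product of a positive function and a
strictly decreasing one, then it is positive on $(0,\infty)$. Applied to
$-r^{d-1}Q'$, whose derivative is $r^{d-1}QU$, it gives $h>0$. In particular,
$\theta>0$ and $n$ is strictly decreasing.

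\medskip\noindent\textbf{Step one: a Pohozaev function.}
By~\eqref{Riccati}, $r^dQ^2p=r^d(Q'^2+UQ^2)+(d-2)r^{d-1}QQ'$. Differentiating
and using~\eqref{Q}, we get
\begin{equation}\label{Poh}
 (r^dQ^2p)'=r^{d-1}Q^2(2U+r\Phi').
\end{equation}
Moreover, $(r^dnN)'=r^{d-1}Q^2\big(2r\Phi'+(d-2)\Phi\big)$. Hence
\begin{equation}\label{Poh2}
 \Big(r^d\big(Q^2p-\tfrac12nN\big)\Big)'
 =r^{d-1}Q^2\Big(\frac{6-d}{2}\,\Phi-2\Big).
\end{equation}
The observation yields
\begin{equation}\label{pnN}
 2Q^2p\ge nN>0\qquad\text{on}\quad[0,\infty).
\end{equation}
Thus $\theta'>0$ on $(0,\infty)$.

\medskip\noindent\textbf{Step two: two pointwise inequalities.}
We claim that
\begin{equation}\label{two}
 U\le Q,\qquad n\le4kp .
\end{equation}
The function $Q-U$ tends to $1$ at infinity and satisfies
$\Delta(Q-U)=Q(Q-U)$. It therefore has no negative minimum, which proves the
first inequality.

For the second, we show that $k$ is non-increasing.
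Differentiating~\eqref{Riccati} gives
\[
 k''+\Big(\frac{d+1}r-2h\Big)k'=2k^2-n ,
\]
where the left-hand side means $(d+2)k''(0)$ at $r=0$. Suppose that $k'>0$
somewhere. Since $k'(0)=0$, $k>0$ on $(0,\infty)$ and $k\to0$ at infinity,
there are $0\le r_1<r_2<\infty$ such that $k'>0$ on $(r_1,r_2)$ and
$k'(r_1)=k'(r_2)=0$. Then $k''(r_1)\ge0\ge k''(r_2)$, so that
\[
 n(r_1)\le2k(r_1)^2<2k(r_2)^2\le n(r_2).
\]
This contradicts the monotonicity of $n$. Consequently
$Q(r)^2=2\int_r^\infty skQ^2\,ds\le2k(r)N(r)$, and~\eqref{pnN} gives $n\le4kp$.

\medskip\noindent\textbf{Step three: the minimum of $p/Q$.}
Let $\mathcal L:=-\partial_r^2-\big(\frac{d+1}r-2h\big)\partial_r$.
Identity~\eqref{Poh} says that $rp'+(d-2\theta)p=2U+r\Phi'$. Differentiating
it, and using~\eqref{Q}, we find
\[
 \mathcal Lp+2p^2=Q^2+(4-d)n,\qquad \mathcal LQ=(U+2k-2h^2)Q .
\]
By~\eqref{two}, $p$ is bounded below at infinity by a negative power of $r$, so
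$p/Q\to\infty$. Hence $p/Q$ attains a minimum $c_0>0$ at some $r_*\ge0$. There
$p=c_0Q$ and $\mathcal L(p-c_0Q)\le0$, whence
\begin{equation}\label{touch}
 Q^2+(4-d)n\le p\,(U+2k-2h^2+2p)\qquad\text{at}\quad r_* .
\end{equation}
If $d=4$, then~\eqref{touch}, \eqref{Riccati} and~\eqref{two} give
\[
 Q^2\le p\,(2U-h^2+p)\le 2pQ+p^2 ,
\]
so $c_0\ge\sqrt2-1$. If $d=5$, they give
\[
 Q^2\le p\,(U+6k-2h^2+2p)=3pU\le3pQ ,
\]
so $c_0\ge1/3$. This proves~\eqref{kappa}.
\end{proof}

\subsection{An upper bound in dimension three}

\begin{lemma}\label{lem:B}
If $d=3$, then $B:=\sup_{r>0}r^2Q(r)^2\le32/15$.
\end{lemma}

\begin{proof}
The function $y:=rQ$ vanishes at $0$ and at $\infty$, so
\[
 y(r)^2=\int_0^ryy'-\int_r^\infty yy'\le\int_0^\infty|yy'|
 \le\frac{\norm Q\norm{\nabla Q}}{4\pi}.
\]
Integrating~\eqref{Poh2} over $(0,\infty)$ gives $D(Q)=\frac43\norm Q^2$. For
$v:=e^{-r}$ one has $\norm{\nabla v}=\norm v$ and
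$D(v)=\frac1{4\pi}\cdot\frac58\norm v^4$. Thus~\eqref{GN} yields
$\norm Q\norm{\nabla Q}\le128\pi/15$.
\end{proof}

\section{The method of multipliers}\label{sec:mult}

\subsection{Partial waves}
Let $\lambda$ satisfy~\eqref{range} and let $(F,G)\in H^2(\R^d;\C^2)$
solve~\eqref{system}. By elliptic regularity, $F$, $G$ and $\varphi$ are
smooth. The system has real coefficients and commutes with rotations. We may
therefore assume that $F$, $G$ and $\varphi$ are real radial functions times
one real spherical harmonic of degree $\ell$. We keep the same letters for the
radial factors, and call such a solution a \emph{partial wave}.
Theorem~\ref{thm:main} states that every partial wave is zero.

The radial factors solve a linear system of ordinary differential equations on
$(0,\infty)$, in which $\Delta$ acts as
$\partial_r^2+\frac{d-1}r\partial_r-\frac\mu{r^2}$. Near the origin, they and
their $t$-derivatives are $O(r^\ell)$. The multipole expansion gives
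\begin{equation}\label{Newton}
 \varphi(r)=\frac1{2\nu}\int_0^\infty
 \frac{\min\{r,s\}^\ell}{\max\{r,s\}^{\ell+d-2}}\,Q(s)u(s)\,s^{d-1}\,ds .
\end{equation}

\subsection{Decay at infinity}
The next lemma is what allows us to use the weight $Q^{-1}$.

\begin{lemma}\label{lem:decay}
Let $j:=\min\{\ell,2\}$. Every partial wave satisfies, for $r\ge1$,
\begin{equation}\label{decay}
 |\varphi|+r|\varphi'|\le Cr^{2-d-j},\qquad
 |F|+|F'|+|G|+|G'|\le Cr^{3-d-j}Q .
\end{equation}
Moreover, with $\iota:=\frac12$ if $d=3$ and $\iota:=0$ otherwise, one has for
large $r$
\begin{equation}\label{Volterra}
 r^{\frac{d-1}2}\big(|F(r)|+|F'(r)|\big)\le
 C\int_r^\infty s^{\frac{d-1}2+\iota}\,|Q\varphi|\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The function $y:=r^{(d-1)/2}F$ belongs to $H^1(1,\infty)$ and solves
\[
 y''+Vy=-S,\qquad V:=\lambda-\omega+\Phi-\frac{\nu^2-1/4}{r^2},\qquad
 S:=r^{\frac{d-1}2}Q\varphi .
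\]
Near infinity, $V$ is bounded, $V\ge C^{-1}r^{-2\iota}$, and the positive part
$(V'/V)_+$ is integrable. If $\lambda>\omega$, this holds because $V$ has a
positive limit and $\Phi$ is monotone. If $d=3$ and $\lambda=\omega$, it holds
because $r\Phi$ and $-r^2\Phi'$ have a positive limit, so that $V'<0$ for
large~$r$. The energy $E:=y^2+y'^2/V$ satisfies
\[
 E'=-\frac{V'}{V^2}\,y'^2-\frac{2Sy'}V
 \ge-\Big(\frac{V'}V\Big)_+E-2|S|V^{-1/2}\sqrt E .
\]
Since $E\le Cr(y^2+y'^2)$ and $y\in H^1(1,\infty)$, we have
$\liminf_{r\to\infty}E=0$. Gronwall's inequality then gives
$\sqrt{E(r)}\le C\int_r^\infty|S|V^{-1/2}ds$, which implies~\eqref{Volterra}.

Next we show that, for $\alpha\ge d-2$,
\begin{equation}\label{boot}
 \varphi=O(r^{-\alpha})\quad\Longrightarrow\quad
 |F|+|F'|+|G|+|G'|=O(r^{1-\alpha}Q)\qquad\text{as}\quad r\to\infty .
\end{equation}
For $F$ and $F'$ this follows from~\eqref{Volterra} together
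with~\eqref{hlimit} or~\eqref{Q6}. As for $G$, the boundedness of $h$ gives
\[
 (L_-+\lambda)(r^{-\alpha}Q)=\big(\lambda+O(r^{-1})\big)\,r^{-\alpha}Q .
\]
The potential of $L_-+\lambda$ is positive for large $r$, and $G\to0$. The
maximum principle therefore yields $|G|\le Cr^{-\alpha}Q$. The same bound holds
for $G'$, because the equation gives
$|G'(r)|\le C\sup_{[r,r+1]}(|G|+|Q\varphi|)$. This proves~\eqref{boot}.

For $0\le i\le\ell$, the fraction in~\eqref{Newton} is at most $s^ir^{2-d-i}$.
Hence
\[
 |\varphi|+r|\varphi'|\le Cr^{2-d-i}\int_0^\infty|Qu|\,s^{d-1+i}\,ds .
\]
For $i=0$ the integral is finite, as $Q,u\in L^2(\R^d)$. Then~\eqref{boot}
gives $u=O(r^{3-d}Q)$. Since $\int_1^\infty s^4Q^2ds<\infty$, the integral is
finite for $i=j$ too. A second application of~\eqref{boot}
proves~\eqref{decay}.
\end{proof}

\subsection{The crucial identities}
For a partial wave we introduce
\begin{equation}\label{variables}
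 \eta:=r^\delta F/Q,\qquad Z:=r^{\delta+2}\varphi,\qquad q:=r^2Q .
\end{equation}

\begin{lemma}\label{lem:crucial}
Every partial wave with $\ell\ge2$ satisfies
\begin{equation}\label{virial}
 \int\Big[2\theta\,\dot\eta^2+(\lambda r^2+\delta\dot\theta)\,\eta^2\Big]dt
 =\int Z\dot\eta\,dt .
\end{equation}
Moreover, let $\rho$ be a smooth positive function of $t$ such that
$b:=2-\dot\rho/\rho$ takes values in $[0,2]$. Then $X:=Z/\rho$ belongs to
$H^1(\R,dt)$ and
\begin{equation}\label{elliptic}
 \int\Big[\dot X^2+\Big(\nu^2-b^2-\frac{q^2}{\mu+\lambda r^2-b^2}\Big)X^2\Big]dt
 \le\int\frac{q^2}{\rho}\,X\eta\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma:=r^\delta G/Q$. As $r\to0$, the functions $\eta$, $\gamma$,
$r^{-2}Z$ and their $t$-derivatives are $O(r^\nu)$. As $r\to\infty$,
Lemma~\ref{lem:decay} gives
\begin{equation}\label{rates}
 \eta,\ \gamma=O(r^{-d/2}),\qquad
 \dot\eta,\ \dot\gamma,\ Z,\ \dot Z=O(r^{1-d/2}).
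\end{equation}
In addition, $q$ is bounded, $\theta=O(r)$ and $\rho\ge C^{-1}\min\{r^2,1\}$.
These bounds make all the boundary terms below vanish. We treat the three
equations of~\eqref{system} in turn.

\medskip\noindent\textbf{$\bullet$ The radiating component.}
By~\eqref{factor}, the equation for $F$ is
\[
 \ddot\eta-2\theta\dot\eta+\Omega\eta=-Z,\qquad
 \Omega:=\lambda r^2-\nu^2+2\delta\theta .
\]
In these variables the multiplier~\eqref{multiplier} is $\dot\eta$. It gives
\[
 \frac12\frac d{dt}\big(\dot\eta^2+\Omega\eta^2\big)
 =2\theta\dot\eta^2+(\lambda r^2+\delta\dot\theta)\eta^2-Z\dot\eta .
\]
By~\eqref{rates}, $\dot\eta^2+\Omega\eta^2$ and $Z\dot\eta$ are $O(r^{2-d})$ at
infinity. The remaining terms are non-negative by Lemma~\ref{lem:theta}. Hence
they are integrable, and~\eqref{virial} follows.

\medskip\noindent\textbf{$\bullet$ The Newtonian potential.}
Write $e^\beta:=r^2/\rho$, so that $\dot\beta=b$. For a weight $m$ and a
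function $v$, an integration by parts without boundary terms gives
\begin{equation}\label{Agmon}
 -\int\frac{d}{dt}(m\dot v)\;e^{2\beta}v\,dt
 =\int m\Big[\Big(\frac d{dt}(e^\beta v)\Big)^2-b^2(e^\beta v)^2\Big]dt .
\end{equation}
The function $v:=r^\delta\varphi$ solves
$-\ddot v+\nu^2v=r^2Q^2(\eta+\gamma)$, and $e^\beta v=X$.
Using~\eqref{Agmon} with $m=1$, and setting $Y:=q\gamma/\rho$, we obtain
\begin{equation}\label{Poisson}
 \int\big[\dot X^2+(\nu^2-b^2)X^2\big]dt
 =\int\frac{q^2}\rho\,X\eta\,dt+\int qXY\,dt .
\end{equation}

\medskip\noindent\textbf{$\bullet$ The evanescent component.}
Now let $m:=r^{2\delta}Q^2$ and $v:=G/Q$, so that $\sqrt m\,e^\beta v=Y$.
By~\eqref{factor}, the equation for $G$ is
\[
 -\frac d{dt}(m\dot v)+m(\mu+\lambda r^2)v=m\,r^2\varphi .
\]
We multiply it by $e^{2\beta}v$, use~\eqref{Agmon} and discard the square of
the derivative. This gives
\[
 \int WY^2\,dt\le\int qXY\,dt,\qquad W:=\mu+\lambda r^2-b^2 .
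\]
Here $W>0$, because $\mu\ge2d\ge6$. Since $2qXY\le WY^2+q^2X^2/W$, it follows
that $\int qXY\,dt\le\int q^2X^2W^{-1}dt$. Inserting this
into~\eqref{Poisson} proves~\eqref{elliptic}.
\end{proof}

\section{Absence of embedded eigenvalues}\label{sec:proof}
If $\varphi=0$, then $u=0$ by the Poisson equation and $w=0$ by~\eqref{uw}. For
$\ell\ge2$ it is therefore enough to show that $X=0$ for one weight $\rho$.

\subsection{Angular momenta $\ell\ge2$: the 3d case}\label{ss:3d}
We choose $\rho:=r$, so that $b=1$ and $\dot Z=r(\dot X+X)$. Since
$\lambda\ge1$, identity~\eqref{virial} and an integration by parts give
\[
 \norm{r\eta}_t^2\le\int Z\dot\eta\,dt=-\int(\dot X+X)\,r\eta\,dt .
\]
Hence $\norm{r\eta}_t^2\le\norm{\dot X+X}_t^2=\norm{\dot X}_t^2+\norm X_t^2$.
With $B$ from Lemma~\ref{lem:B} we have $q^2\le Br^2$, and so
$q^2/(\mu+\lambda r^2-1)\le B$. Thus~\eqref{elliptic} yields
\[
 \norm{\dot X}_t^2+(\nu^2-1-B)\norm X_t^2
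 \le B\norm X_t\norm{r\eta}_t
 \le\norm{\dot X}_t^2+\Big(1+\frac{B^2}4\Big)\norm X_t^2 .
\]
As $\nu\ge\frac52$ and $B\le\frac{32}{15}<\frac52$, we have
\[
 \nu^2-2-B-\frac{B^2}4>\frac{17}4-\frac{65}{16}>0 .
\]
Therefore $X=0$.

\subsection{Angular momenta $\ell\ge2$: higher dimensions}\label{ss:high}
Let $d\in\{4,5,6\}$, so that $\mu\ge8$. This time we discard the terms
containing $\lambda$ and rely on those containing $\theta$. With $\kappa$
from~\eqref{kappa}, we choose
\[
 \rho:=\frac1\kappa\int_0^rsQ(s)\,ds,\qquad\text{so that}\qquad
 q=\kappa\dot\rho .
\]
Lemma~\ref{lem:theta} gives $\dot\rho\le\dot\theta$ and $\rho\le\theta$.
Consequently $\dot q=(2-\theta)q\le\kappa(2-\rho)\dot\rho$, and integration
from $t=-\infty$ yields $\dot\rho\le2\rho-\rho^2/2$. In terms of
$b=2-\dot\rho/\rho$, this means that
\begin{equation}\label{b}
 0<b<2,\qquad \rho\le2b,\qquad q=\kappa\rho\,(2-b)\le2\kappa\,b(2-b).
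\end{equation}
In particular, $\rho$ is admissible in Lemma~\ref{lem:crucial}. We now bound
the two coupling terms in~\eqref{elliptic}.

\medskip\noindent\textbf{$\bullet$ The evanescent component.}
The polynomial $17b^2-40b+24$ has negative discriminant, so
$8-b^2\ge\frac{20}3b(2-b)$. By~\eqref{b},
\begin{equation}\label{cost1}
 \frac{q^2}{\mu+\lambda r^2-b^2}\le\frac{4\kappa^2b^2(2-b)^2}{8-b^2}
 \le\frac{3\kappa^2}5\,b(2-b).
\end{equation}

\medskip\noindent\textbf{$\bullet$ The radiating component.}
Identity~\eqref{virial} implies
\[
 \int\big[2\rho\dot\eta^2+\delta\dot\rho\,\eta^2\big]dt
 \le\int\rho X\dot\eta\,dt
 \le\int\Big[2\rho\dot\eta^2+\frac18\rho X^2\Big]dt ,
\]
that is, $4(d-2)\int\dot\rho\,\eta^2dt\le\int\rho X^2dt$. By~\eqref{b} and
$b(2-b)\le1$, we also have
\[
 \frac{q^4}{\rho^2\dot\rho}=\kappa^4\rho\,(2-b)^3\le2\kappa^4(2-b)^2 .
\]
Hence, for every $c>0$,
\begin{equation}\label{cost2}
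\begin{split}
 \int\frac{q^2}\rho X\eta\,dt
 &\le4(d-2)c\int\dot\rho\,\eta^2dt
   +\frac1{16(d-2)c}\int\frac{q^4}{\rho^2\dot\rho}\,X^2dt\\
 &\le\int\Big[2cb+\frac{\kappa^4(2-b)^2}{8(d-2)c}\Big]X^2dt .
\end{split}
\end{equation}

Inserting~\eqref{cost1} and~\eqref{cost2} into~\eqref{elliptic}, we arrive at
$\int(\nu^2-P(b))X^2dt\le0$, where
\[
 P(b):=b^2+2cb+\frac{3\kappa^2}5\,b(2-b)+\frac{\kappa^4}{8(d-2)c}\,(2-b)^2 .
\]
If $d=4$, then $\kappa^2=3+2\sqrt2<\frac{35}6$ and $\kappa^4=17+12\sqrt2<34$.
With $c:=1$,
\[
 P(b)\le b^2+2b+\frac72\,b(2-b)+\frac{17}8(2-b)^2
 =\frac{17}2+\frac b2-\frac{3b^2}8\le\frac{26}3<9\le\nu^2 .
\]
If $d=5$ or $d=6$, then $\kappa=3$. With $c:=\frac32$,
\[
 P(b)\le b^2+3b+\frac{27}5\,b(2-b)+\frac94(2-b)^2
 =9+\frac{24b}5-\frac{43b^2}{20}<12<\frac{49}4\le\nu^2 .
\]
In each case $X=0$.

\subsection{Angular momenta $\ell=0,1$ in any dimension}\label{ss:low}
Suppose that there is a non-zero partial wave with $\ell\le1$.

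\medskip\noindent\textbf{Step one: the multipole moment vanishes.}
We regard $u$ and $w$ for a moment as functions on $\R^d$, and
test~\eqref{uw} with the functions in~\eqref{kernel}. This gives
\[
 \lambda(Q,u)=0,\qquad \lambda(\partial_jQ,w)=0,\qquad
 \lambda\int_{\R^d}x_jQu\,dx=2(\partial_jQ,w)=0 .
\]
The last integration by parts is justified by~\eqref{decay}, also for $d=6$.
As $\lambda\neq0$, we conclude that
\begin{equation}\label{moment}
 \int_0^\infty Qu\,s^{\ell+d-1}\,ds=0 .
\end{equation}
Formula~\eqref{Newton} therefore becomes
\begin{equation}\label{inward}
 -\varphi(r)=\frac1{2\nu}\int_r^\infty
 \Big[\Big(\frac sr\Big)^{\ell+d-2}-\Big(\frac rs\Big)^\ell\Big]\,sQ(s)u(s)\,ds .
\end{equation}
The square bracket lies between $0$ and $(s/r)^d$.

\medskip\noindent\textbf{Step two: signs near infinity.}
By~\eqref{decay}, $M(r):=\sup_{s\ge r}s^d(|F(s)|+|G(s)|)$ is finite and tends
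to zero. From~\eqref{inward} and then~\eqref{Volterra} we get, for large $r$,
\[
 r^d|Q\varphi|\le CQ(r)M(r),\qquad
 r^d|F|\le CM(r)\int_r^\infty s^{1/2}Q\,ds .
\]
Let $g:=r^dG$ and $M_G(r):=\sup_{s\ge r}|g(s)|$. The second bound shows that
$M\le2M_G$ for large $r$. Thus
\begin{equation}\label{dominant}
 r^d\big(|F|+|Q\varphi|\big)\le\varepsilon(r)M_G(r),\qquad
 \text{where}\quad\varepsilon(r)\to0\quad\text{as}\quad r\to\infty .
\end{equation}
If $M_G(r)=0$ for some large $r$, then $F$, $G$ and $\varphi$ vanish on
$(r,\infty)$, and hence everywhere by uniqueness for ordinary differential
equations. So $M_G>0$.

The equation for $G$ reads
\[
 g''-\frac{d+1}r\,g'=\big(\lambda+\omega+o(1)\big)g-r^dQ\varphi .
\]
Let $r$ be large, and suppose that the supremum defining $M_G(r)$ is attained
at some $s>r$. Then $|g(s)|=M_G(s)$, $g'(s)=0$ and $g(s)g''(s)\le0$. This
contradicts the equation, in view of~\eqref{dominant}. Hence
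$|g(r)|=M_G(r)>0$ for all large $r$. After changing the overall sign if
necessary, \eqref{dominant} gives $G>|F|$ near infinity. In other words, $u>0$
and $w>0$ there.

\medskip\noindent\textbf{Step three: propagation of the signs.}
Let $(r_0,\infty)$, with $r_0\ge0$, be the largest interval of this form on
which $u$ and $w$ are positive. By~\eqref{inward}, $\varphi\le0$ on it. Testing
\eqref{uw} with $Q$ on $(r,\infty)$ gives
\begin{align*}
 r^{d-1}Q^2\Big(\frac wQ\Big)'
 &=-\int_r^\infty\Big(\lambda u+\frac\mu{s^2}\,w\Big)Q\,s^{d-1}\,ds,\\
 r^{d-1}Q^2\Big(\frac uQ\Big)'
 &=-\int_r^\infty\Big(\lambda w-2Q\varphi+\frac\mu{s^2}\,u\Big)Q\,s^{d-1}\,ds .
\end{align*}
Hence $u/Q$ and $w/Q$ are positive and decreasing on $(r_0,\infty)$. If $r_0$
were positive, neither could vanish at $r_0$, contrary to maximality. Therefore
$u>0$ on $(0,\infty)$, which contradicts~\eqref{moment}.

\medskip
Sections~\ref{ss:3d}--\ref{ss:low} show that every partial wave is zero. This
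proves Theorem~\ref{thm:main}.\qed

\subsection{Non-real eigenvalues: proof of Theorem~\ref{thm:3d}}
In view of Theorem~\ref{thm:main}, it remains to recall why every eigenvalue
$\lambda\ne0$ is real when $d=3$. Let $(u,w)\neq0$ solve~\eqref{uw}. Then
$u\neq0$, so $L_-w\ne0$. Also $u\perp Q$ by~\eqref{kernel}. With the inner
product linear in its second argument, we thus have
\[
 -\lambda(w,u)=(w,L_-w)>0,\qquad -\lambda(u,w)=(u,L_+u)\ge0 .
\]
The first relation shows that $(u,w)\ne0$. Multiplying the two gives
$\lambda^2|(u,w)|^2\ge0$, and so $\lambda\in\R$.\qed

\begin{thebibliography}{99}
\bibitem{Agmon} S.~Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{AS} R.~Asad and G.~Simpson, \emph{Embedded eigenvalues and the
nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{52} (2011), 033511.

\bibitem{CL} T.~Cazenave and P.-L.~Lions, \emph{Orbital stability of standing
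waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys.
\textbf{85} (1982), 549--561.

\bibitem{CSV} P.~Choquard, J.~Stubbe and M.~Vuffray, \emph{Stationary solutions
of the Schr\"odinger--Newton model -- an ODE approach}, Differential Integral
Equations \textbf{21} (2008), 665--679.

\bibitem{CGP} C.~Collot, P.~Germain and E.~Pacherie, \emph{Absence of embedded
spectrum for nonlinear Schr\"odinger equations linearized around one
dimensional ground states}, arXiv:2503.02957.

\bibitem{CFK} L.~Cossetti, L.~Fanelli and D.~Krej\v{c}i\v{r}\'ik, \emph{Absence
of eigenvalues of Dirac and Pauli Hamiltonians via the method of multipliers},
Comm. Math. Phys. \textbf{379} (2020), 633--691.

\bibitem{ES} M.~B.~Erdo\u{g}an and W.~Schlag, \emph{Dispersive estimates for
Schr\"odinger operators in the presence of a resonance and/or an eigenvalue at
zero energy in dimension three: II}, J. Anal. Math. \textbf{99} (2006),
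199--248.

\bibitem{FKV} L.~Fanelli, D.~Krej\v{c}i\v{r}\'ik and L.~Vega, \emph{Spectral
stability of Schr\"odinger operators with subordinated complex potentials},
J. Spectr. Theory \textbf{8} (2018), 575--604.

\bibitem{FHHH} R.~Froese, I.~Herbst, M.~Hoffmann-Ostenhof and
T.~Hoffmann-Ostenhof, \emph{On the absence of positive eigenvalues for one-body
Schr\"odinger operators}, J. Anal. Math. \textbf{41} (1982), 272--284.

\bibitem{FTY} J.~Fr\"ohlich, T.-P.~Tsai and H.-T.~Yau, \emph{On the
point-particle (Newtonian) limit of the non-linear Hartree equation}, Comm.
Math. Phys. \textbf{225} (2002), 223--274.

\bibitem{Kato} T.~Kato, \emph{Growth properties of solutions of the reduced
wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12}
(1959), 403--425.

\bibitem{Kim} T.~Kim, \emph{Absence of non-threshold embedded eigenvalues for
nonlinear Schr\"odinger equations}, arXiv:2610.26111.

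\bibitem{KLR} J.~Krieger, E.~Lenzmann and P.~Rapha\"el, \emph{On stability of
pseudo-conformal blowup for $L^2$-critical Hartree NLS}, Ann. Henri Poincar\'e
\textbf{10} (2009), 1159--1205.

\bibitem{KS} J.~Krieger and W.~Schlag, \emph{Stable manifolds for all monic
supercritical focusing nonlinear Schr\"odinger equations in one dimension},
J. Amer. Math. Soc. \textbf{19} (2006), 815--920.

\bibitem{Lenzmann} E.~Lenzmann, \emph{Uniqueness of ground states for
pseudorelativistic Hartree equations}, Anal. PDE \textbf{2} (2009), 1--27.

\bibitem{Lieb} E.~H.~Lieb, \emph{Existence and uniqueness of the minimizing
solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57}
(1977), 93--105.

\bibitem{MS} J.~L.~Marzuola and G.~Simpson, \emph{Spectral analysis for matrix
Hamiltonian operators}, Nonlinearity \textbf{24} (2011), 389--429.

\bibitem{MVS} V.~Moroz and J.~Van Schaftingen, \emph{Groundstates of nonlinear
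Choquard equations: existence, qualitative properties and decay asymptotics},
J. Funct. Anal. \textbf{265} (2013), 153--184.

\bibitem{Perelman} G.~Perelman, \emph{On the formation of singularities in
solutions of the critical nonlinear Schr\"odinger equation}, Ann. Henri
Poincar\'e \textbf{2} (2001), 605--673.
\end{thebibliography}

\end{document}
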